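\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\title{All group-based latin squares of order $n$ are $(n+2)$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The chromatic number of a latin square is the least number of partial transversals into which its cells can be partitioned. It is conjectured to be at most $n+2$ for every square of order $n$, which would imply that every latin square has a near transversal. We prove this bound for the Cayley table of every finite group. More precisely, we show that a Cayley table with no transversal splits into $n$ near transversals and two partial transversals of size $n/2$. This determines the chromatic number of all group-based latin squares.
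\end{abstract}

\section{Introduction and main theorems}

Let $L$ be a \defn{latin square} of order $n$, that is, an $n\times n$ array on $n$ symbols in which no row or column repeats a symbol. A set of cells is a \defn{partial transversal} if no two of them share a row, a column, or a symbol. It is a \defn{transversal} if it has $n$ cells and a \defn{near transversal} if it has $n-1$. The \defn{chromatic number} $\chi(L)$ is the least number of partial transversals which partition the cells of $L$. Clearly $\chi(L)\geq n$. Cavenagh and Kuhl \cite{CK} and, independently, Besharati, Goddyn, Mahmoodian, and Mortezaeefar \cite{BGMM} proposed that this is never far from the truth.

\begin{conjecture}\label{conj}
A latin square $L$ of order $n$ satisfies $\chi(L)\leq n+1$ if $n$ is odd, and $\chi(L)\leq n+2$ if $n$ is even.
\end{conjecture}

Since $(n+2)(n-2)<n^2$, Conjecture \ref{conj} strengthens the conjecture of Brualdi, Ryser, and Stein that every latin square has a near transversal. The latter was proved for all sufficiently large $n$ by Montgomery \cite{Mont}. For the chromatic number, a theorem of Pippenger and Spencer \cite{PS} gives $\chi(L)=n+o(n)$.

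The \defn{Cayley table} $L(G)$ of a finite group $G$ has cell set $G\times G$, and the cell $(r,c)$ contains the symbol $rc$. A latin square is \defn{group-based} if it becomes a Cayley table when its rows, columns, and symbols are suitably labelled. The groups whose tables have transversals are known from the work of Hall and Paige, completed by Wilcox, Evans, and Bray.

\begin{theorem}[\cite{Bray,Evans,HP,Wilcox}]\label{HP}
The table $L(G)$ has a transversal if and only if the Sylow 2-subgroups of $G$ are trivial or non-cyclic.
\end{theorem}

For the remaining groups, Goddyn and Halasz \cite{GH} showed that $L(G)$ has a near transversal; M\"uyesser and Pokrovskiy \cite{MP} later gave another proof for large groups. Translating one near transversal produces $n$ disjoint ones, but the cells left over then form an entire row, so this gives only $\chi(L(G))\leq 2n$. The bound $n+2$ was established for cyclic groups in \cite{BGMM} (see also \cite{CK}), for Abelian groups by Goddyn, Halasz, and Mahmoodian \cite{GHM}, and recently for dihedral groups by Shokri and Akbari \cite{SA}. The best bound we know of that holds for all groups of order $n\geq3$ is $3n/2$, also from \cite{GHM}. We show that $n$ disjoint near transversals can always be chosen so that the remaining cells need just two colors.

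\begin{theorem}\label{mainthm}
Let $G$ be a group of order $n$ whose Sylow 2-subgroups are nontrivial and cyclic. Then $L(G)$ can be partitioned into $n$ near transversals and two partial transversals of size $n/2$.
\end{theorem}

This settles Conjecture \ref{conj} for groups, in the following exact form.

\begin{theorem}\label{chi}
For every group $G$ of order $n$,
\[
\chi(L(G))=\begin{cases} n+2 & \text{if the Sylow 2-subgroups of $G$ are nontrivial and cyclic,}\\ n & \text{otherwise.}\end{cases}
\]
\end{theorem}

Permuting the roles of rows, columns, and symbols preserves partial transversals, so both theorems apply throughout the main class of $L(G)$.

We derive them from a lemma about the \defn{latin square graph} $\Gamma$ of $L(G)$. Its vertices are the cells, and two cells are joined by a \defn{row edge}, \defn{column edge}, or \defn{symbol edge} if they share a row, column, or symbol, respectively. Thus partial transversals are the independent sets of $\Gamma$. We write $\Gamma[U]$ for the subgraph induced by $U$. A \defn{M\"obius ladder} consists of an even cycle together with the edges joining its opposite vertices, which are called \defn{rungs}. Given an element $a\in G$ of order 2, define
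\[ \iota(r,c):=(ra,ac). \]
This is an involutory automorphism of $\Gamma$ which preserves the symbol of every cell.

\begin{lemma}\label{technical}
Let $G\not\cong S_3$ be a group of order $n$ whose Sylow 2-subgroups are nontrivial and cyclic. Then there are an element $a$ of order 2, a partition of the cells of $L(G)$ into sets $U_1,\ldots,U_{n/2}$, and cells $u_j\in U_j$ with the following properties.
\begin{enumerate}
\item[(i)] Each $\Gamma[U_j]$ is the disjoint union of a M\"obius ladder and a (possibly empty) bipartite graph, and $\{u_j,\iota u_j\}$ is a rung of the ladder.
\item[(ii)] The cells $u_1,\ldots,u_{n/2}$ contain distinct symbols.
\item[(iii)] For each $g\in G$, the rows $g$ and $ga$ together contain at most two of the cells $u_j$, and if they contain two, these lie in the same row. The same holds for the columns $g$ and $ag$.
\end{enumerate}
\end{lemma}

The plan of splitting a table into $n/2$ nearly bipartite sets and deleting two cells from each comes from \cite{BGMM,GHM}. Goddyn and Halasz \cite{GH} found one such set, a M\"obius ladder together with prisms, in every Cayley table without a transversal, and Shokri and Akbari \cite{SA} partitioned the dihedral tables into such sets. Our contribution is to build all of the sets at once along a subnormal series, while controlling where the deleted cells fall.

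We prove Lemma \ref{technical} in Section \ref{work} and discuss what remains open in Section \ref{remarks}. First we deduce the two theorems from it.

\begin{proof}[Proof of Theorem \ref{mainthm}]
Figure \ref{fig} gives the required partition for $S_3$. For any other group, apply Lemma \ref{technical} and let $Y:=\{u_1,\ldots,u_{n/2}\}$. Deleting both ends of a rung from a M\"obius ladder leaves the Cartesian product of a path and an edge, which is bipartite. Hence each $U_j\setminus\{u_j,\iota u_j\}$ splits into two partial transversals. These $n$ partial transversals cover $n^2-n$ cells, and by Theorem \ref{HP} none of them has $n$ cells. So they are all near transversals.

The remaining cells form $Y\cup\iota Y$. By (ii) and (iii), $\Gamma[Y]$ has no symbol edges, while its row edges and its column edges each form a matching. Thus $Y$ splits into two independent sets $Y_1$ and $Y_2$. The same conditions show that the only edges between $Y$ and $\iota Y$ are the rungs $\{u_j,\iota u_j\}$. Therefore $Y_1\cup\iota Y_2$ and $Y_2\cup\iota Y_1$ are partial transversals, each of size $n/2$.
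\end{proof}

\begin{figure}[t]
\[
\begin{array}{|ccc|ccc|}
\hline
1&z&z^2&a&z^2a&za\\
z&z^2&1&za&a&z^2a\\
z^2&1&z&z^2a&za&a\\ \hline
a&z^2a&za&1&z&z^2\\
za&a&z^2a&z&z^2&1\\
z^2a&za&a&z^2&1&z\\ \hline
\end{array}
\qquad
\begin{array}{|ccc|ccc|}
\hline
3&5&\mathbf{7}&1&6&2\\
\mathbf{7}&1&6&3&2&4\\
4&\mathbf{7}&2&5&1&3\\ \hline
6&3&4&2&\mathbf{8}&5\\
5&4&1&6&3&\mathbf{8}\\
2&6&5&\mathbf{8}&4&1\\ \hline
\end{array}
\]
\caption{The Cayley table of $S_3=\langle z,a \mid z^3=a^2=1,\ aza=z^{-1}\rangle$ and a coloring of its cells. Colors 1 to 6 are near transversals.}\label{fig}
\end{figure}

\begin{proof}[Proof of Theorem \ref{chi}]
If $L(G)$ has a transversal, then its images under the maps $(r,c)\mapsto(r,cg)$ partition $L(G)$, so $\chi(L(G))=n$. If not, then $n+1$ partial transversals cover at most $n^2-1$ cells, so $\chi(L(G))\geq n+2$. Theorems \ref{HP} and \ref{mainthm} complete the proof.
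\end{proof}

\section{Proof of Lemma \ref{technical}}\label{work}

We need two classical facts. The first is due to Burnside, and the second is the Feit--Thompson theorem.

\begin{lemma}[see \cite{HP} and \cite{FT}]\label{structure}
A finite group with a cyclic Sylow 2-subgroup $K$ is a semidirect product $K\ltimes H$, where $H$ is a normal subgroup of odd order. Every group of odd order is solvable.
\end{lemma}

Write $G=\langle b\rangle\ltimes H$, where $|H|$ is odd and the order $k\geq2$ of $b$ is a power of 2. Set $q:=k/2$ and $a:=b^q$.

Suppose $N$ is a nontrivial subgroup of $H$ normalized by $a$. As $N$ is solvable, there is an odd prime $p$ for which the largest elementary Abelian $p$-quotient of $N$ is nontrivial. The action of $a$ on this vector space is diagonalizable, so it has an invariant hyperplane. Hence $N$ has a normal subgroup $N'$ of index $p$ which is normalized by $a$. Repeating this gives a series
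\begin{equation}\label{series}
H=N_0\triangleright N_1\triangleright\cdots\triangleright N_s=\{1\}
\end{equation}
of subgroups normalized by $a$. A \defn{step} $N\triangleright N'$ of the series has \defn{type} $(p,\epsilon)$ if $|N:N'|=p$ and $a$ acts on $N/N'$ by raising elements to the power $\epsilon\in\{1,-1\}$.

Following Hall and Paige \cite{HP}, we divide the table into blocks. Let $N$ be a term of \eqref{series}. An \defn{$N$-row} is a left coset $rN$, and an \defn{$N$-column} is a right coset $Nc$. An \defn{$N$-block} is a set of cells $R\times C$, where $R$ is an $N$-row and $C$ is an $N$-column, and its \defn{symbol set} is the product set $RC$. Let $\Gamma_N$ be the graph in which two distinct $N$-blocks are adjacent if they have the same $N$-row, the same $N$-column, or intersecting symbol sets. For trivial $N$ this is $\Gamma$. The map $\iota$ sends $R\times C$ to the block $Ra\times aC$, which has the same symbol set. Note that $Ra\neq R$ and $aC\neq C$. We call $\{R,Ra\}$ a \defn{row pair} and $\{C,aC\}$ a \defn{column pair}.

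If $N'$ is a later term of \eqref{series}, a \defn{transversal} of an $N$-block is a set of $|N:N'|$ pairwise nonadjacent $N'$-blocks inside it. The following observation is immediate from the definitions.
\begin{quote}
$(*)$ If $U'$ consists of one transversal of each block in a set $U$ of $N$-blocks, then containment is a graph homomorphism from $\Gamma_{N'}[U']$ to $\Gamma_N[U]$.
\end{quote}

Take distinct $N$-rows $R_i$ and distinct $N$-columns $C_i$, indexed by $i\in\Z_{2m}$, with $R_{i+m}=R_ia$ and $C_{i+m}=aC_i$. The $4m$ blocks
\[ R_i\times C_{i-1},\quad R_i\times C_i \qquad (i\in\Z_{2m}) \]
form a \defn{ladder of length $m$} if the symbol sets of two of them meet only when $\iota$ interchanges the two. A ladder induces a M\"obius ladder in $\Gamma_N$ whose rungs are the orbits of $\iota$. A \defn{fork} of a ladder consists of its two blocks in one $N$-row, one called \defn{left} and the other \defn{right}. A \defn{piece} is a set of $N$-blocks which induces the disjoint union of a ladder and a possibly empty bipartite graph. Every piece will come with a chosen fork of its ladder.

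Finally, we name the conditions which will yield (ii) and (iii). A family of forks is \defn{spread} if all of its blocks have pairwise disjoint symbol sets, each row pair contains at most two of the forks, and two forks in the same row pair lie in the same $N$-row. A set of blocks is \defn{thin} if each column pair contains at most three of them. It is \defn{light} if each column pair contains at most two of them, and two in the same column pair lie in the same $N$-column.

\begin{proof}[Proof of Lemma \ref{technical}]
It suffices to partition the cells into $n/2$ pieces and to mark one cell of each fork so that the marked cells satisfy (ii) and (iii). We do this through four claims. The first two describe a single step $N\triangleright N'$ of type $(p,\epsilon)$. For this step fix $g\in N\setminus N'$, and let $\delta:=1$ if $\epsilon=1$ and $\delta:=0$ if $\epsilon=-1$.

\begin{claim}\label{lift}
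Let $\Lambda$ be a ladder of $N$-blocks with length $m$ and fork $F$. The $N'$-blocks inside $\Lambda$ can be partitioned into pieces $V_t$ $(t\in\Z_p)$, each consisting of one transversal of every block of $\Lambda$. The fork $F_t$ of $V_t$ has its left and right blocks inside those of $F$, and the following hold.
\begin{enumerate}
\item[(a)] The forks $F_t$ lie in distinct $N'$-rows, and their $2p$ blocks have pairwise disjoint symbol sets.
\item[(b)] The new ladders have length $m$ if $(p,\epsilon)=(3,-1)$, and length $pm$ otherwise.
\item[(c)] If $p\geq5$, then the $p$ left blocks lie in distinct $N'$-columns, and so do the $p$ right blocks.
\item[(d)] If $p=3$, then the left blocks lie in one $N'$-column $D$ and the right blocks lie in one $N'$-column $D'$. We may prescribe $D$ arbitrarily within the $N$-column of the left block of $F$. If $m\geq2$, we may independently prescribe $D'$ within the $N$-column of the right block. If $m=1$, then $D'=ag^{\delta}D$.
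\end{enumerate}
\end{claim}

Index $\Lambda$ so that the left and right blocks of $F$ are $R_1\times C_0$ and $R_1\times C_1$. Call the blocks $R_i\times C_{i-1}$ and $R_i\times C_i$ with $1\leq i\leq m$ the \emph{first half} of $\Lambda$. Their images under $\iota$ are the other blocks of $\Lambda$. Choose any $r_i\in R_i$ for $1\leq i\leq m$ and any $c_j\in C_j$ for $0\leq j<m$, and set $c_m:=ac_0$. For $x,y\in\Z_p$ let
\[ R_i(x):=r_ig^xN' \quad\text{and}\quad C_j(y):=N'g^yc_j. \]
Then
\begin{equation}\label{twist}
C_m(y)=aC_0(\epsilon y).
\end{equation}
The symbol set of $R_i(x)\times C_j(y)$ is $r_ig^{x+y}N'c_j$. So a map $A:\Z_p\to\Z_p$ determines a transversal $\{R_i(x)\times C_j(A(x)) : x\in\Z_p\}$ of $R_i\times C_j$ whenever $A$ and $x\mapsto x+A(x)$ are both bijections. For $t\in\Z_p$ define
\begin{align*}
A_t(x)&:=2x+t, & A'_t(x)&:=\epsilon(2x+t+1) &&\text{if } p\geq5,\\
A_t(x)&:=x-t, & A'_t(x)&:=x-t+\delta &&\text{if } p=3.
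\end{align*}
Each of these maps determines a transversal. As $t$ varies, the transversals given by $A_t$ partition a block, as do those given by $A'_t$. Let $V_t$ consist of the transversal $A'_t$ of $R_1\times C_1$, the transversal $A_t$ of every other block of the first half, and the images of these transversals under $\iota$. The sets $V_t$ partition the $N'$-blocks inside $\Lambda$.

Every $N'$-row and $N'$-column meeting $\Lambda$ contains exactly two blocks of $V_t$, so the row and column edges of $\Gamma_{N'}[V_t]$ form disjoint cycles. Since $\Lambda$ is a ladder and $V_t$ is an $\iota$-invariant union of transversals, the symbol edges are exactly the orbits of $\iota$.

Follow one of the cycles from $C_0(y)$ through the first half. It passes through $R_1(A_t^{-1}(y))$ to $C_1(y')$, where $y':=A'_tA_t^{-1}(y)$. All later blocks of the first half use $A_t$, so it continues through $C_2(y'),\ldots,C_m(y')$. By \eqref{twist} it has now reached $aC_0(\pi(y))$, where
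\[
\pi(y):=\epsilon A'_tA_t^{-1}(y)=\begin{cases} -y &\text{if } (p,\epsilon)=(3,-1),\\ y+1 &\text{otherwise.}\end{cases}
\]
By symmetry, the other half leads from $aC_0(y)$ to $C_0(\pi(y))$. An orbit of $\pi$ of odd size $\ell$ therefore gives a single cycle on which $\iota$ acts as the half-turn, and this is a ladder of length $\ell m$. An orbit of even size gives two even cycles interchanged by $\iota$, and with their symbol edges these form a prism, which is bipartite. As $\pi$ has exactly one orbit of odd size, $V_t$ is a piece and (b) holds.

Let $F_t$ have left block $R_1(t)\times C_0(A_t(t))$ and right block $R_1(t)\times C_1(A'_t(t))$. These lie in the ladder of $V_t$: if $(p,\epsilon)=(3,-1)$ then $A_t(t)=0$ is the fixed point of $\pi$, and otherwise the ladder is all of $V_t$. We have
\[
(A_t(t),A'_t(t))=\begin{cases}(3t,\ \epsilon(3t+1)) &\text{if } p\geq5,\\ (0,\delta) &\text{if } p=3.\end{cases}
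\]
In both cases $t\mapsto t+A_t(t)$ and $t\mapsto t+A'_t(t)$ are bijections. As the two blocks of $F$ have disjoint symbol sets, this gives (a), and (c) is clear. If $p=3$, then $D=N'c_0$ and $D'=N'g^\delta c_1$. Here $c_0$ was arbitrary, and so was $c_1$ if $m\geq2$. If $m=1$, then \eqref{twist} gives $D'=aC_0(\epsilon\delta)=ag^\delta D$. This proves Claim \ref{lift}.

\medskip

To \defn{refine} a piece, apply Claim \ref{lift} to its ladder, partition each of its other blocks into $p$ transversals indexed by $\Z_p$, and add those with index $t$ to $V_t$. By $(*)$, the result is a partition into $p$ pieces. The $p$ new fork blocks inside an old fork block are its \defn{children}. When $p=3$, we say that a set $\mathcal B$ of old fork blocks is \defn{separated} if no column pair contains children of two different members of $\mathcal B$.

\begin{claim}\label{preserve}
Refine each piece in a family. Let $\mathcal B$ be a set of old fork blocks, and let $\mathcal B'$ be the set of their children.
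\begin{enumerate}
\item[(a)] If the old forks are spread, then so are the new forks.
\item[(b)] If $p\geq5$ and $\mathcal B$ is thin (respectively, light), then so is $\mathcal B'$.
\item[(c)] If $p=3$ and $\mathcal B$ is separated, then $\mathcal B'$ is thin. Moreover, every subset of $\mathcal B'$ containing at most two children of each block is light.
\end{enumerate}
\end{claim}

A column pair $\{C,aC\}$ splits into $p$ pairs of $N'$-columns, each having one column inside $C$ and the other inside $aC$. If $p\geq5$, then by Claim \ref{lift}(c) each of these pairs contains exactly one child of every member of $\mathcal B$ in $\{C,aC\}$. Two children in the same pair share a column exactly when their parents do. This gives (b). The same argument for rows, together with Claim \ref{lift}(a), gives (a). In (c), the members of $\mathcal B'$ in any one column pair have the same parent, and by Claim \ref{lift}(d) they lie in the same column.

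\medskip

Call the series \eqref{series} \defn{exceptional} if $k=2$ and its first step has type $(3,-1)$.

\begin{claim}\label{general}
Lemma \ref{technical} holds if the series is not exceptional.
\end{claim}

For each term $N$ of \eqref{series}, we partition the $N$-blocks into $n/(2|N|)$ pieces and mark one block of each fork so that
\begin{equation}\label{invariant}
\begin{gathered}
\text{the forks are spread, the set of all fork blocks is thin,}\\
\text{and the set of marked blocks is light.}
\end{gathered}
\end{equation}
For trivial $N$ this implies the lemma.

Begin with $N=H$. For $i,j\in\Z_k$ write $(i,j)$ for the block $b^iH\times Hb^j$, whose symbol set is $b^{i+j}H$. Row pairs and column pairs correspond to residues modulo $q$. The sets
\[ \Lambda_e:=\{(i,i+2e),\ (i,i+2e+1) \,:\, i\in\Z_k\} \qquad (0\leq e<q) \]
are ladders of length $q$ which partition the $H$-blocks. Let $\eta_e:=\lfloor 2e/q\rfloor\in\{0,1\}$, and let $i_e\in\{0,\ldots,q-1\}$ satisfy
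\[ i_e\equiv-3e-\eta_e \pmod q. \]
Give $\Lambda_e$ the fork with left block $(i_e,i_e+2e)$ and right block $(i_e,i_e+2e+1)$.

The numbers $i_e+e\equiv-(2e+\eta_e)$ are distinct modulo $q$, so the $k$ fork blocks have disjoint symbol sets. As $q$ is a power of 2, the map $e\mapsto i_e$ is injective for each fixed value of $\eta_e$. Hence the forks are spread. The left and right blocks of $\Lambda_e$ lie in the column pairs $-(e+\eta_e)$ and $1-(e+\eta_e)$. If $q\geq2$, then $e+\eta_e$ takes the value $0$ modulo $q$ twice and every other value at most once, so the set of fork blocks is thin. If $q=1$, it is thin because it has only two members. Mark the left block if $\eta_e=0$ and the right block if $\eta_e=1$. The marked block of $\Lambda_e$ lies in the column pair $-e$, so \eqref{invariant} holds.

Now suppose that \eqref{invariant} holds for $N$, and refine every piece along the next step. If $p\geq5$, mark the children of the marked blocks. Then \eqref{invariant} persists by Claim \ref{preserve}.

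If $p=3$, we arrange for the set of all fork blocks to be separated. Each column pair contains at most three fork blocks and splits into three smaller pairs, so Claim \ref{lift}(d) allows this when all ladders have length at least 2. By Claim \ref{lift}(b) and our hypothesis, a ladder of length 1 occurs only when $k=2$ and $N=H$. In that situation there is just one fork and $\epsilon=1$, so $D$ and $D'=agD$ lie in different column pairs, as required. Now mark the left blocks of $F_0$ and $F_1$ and the right block of $F_2$, for every old fork $F$. Again \eqref{invariant} persists by Claim \ref{preserve}. This proves Claim \ref{general}.

\begin{claim}\label{exceptional}
Lemma \ref{technical} holds if the series is exceptional.
\end{claim}

Let $K:=N_1$ and $l:=|K|$. Then $K\triangleleft G$, $G/K\cong S_3$, and $n=6l$. As $G\not\cong S_3$, we have $l>1$. Fix $z\in H\setminus K$. The $K$-blocks are
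\[ B_{ij}(x,y):=z^xa^iK\times a^jKz^y \qquad (x,y\in\Z_3,\ \ i,j\in\{0,1\}). \]
The symbol set of $B_{ij}(x,y)$ is $z^{x+y}K$ if $i=j$, and $z^{x-y}aK$ if $i\neq j$. For fixed $x$ and $y$, the four blocks $B_{ij}(x,y)$ form a ladder $Q(x,y)$ of length 1. Let
\[ P(x,y):=\left\{B_{ij}\left(x+(-1)^j\sigma,\ y+(-1)^i\sigma\right) \,:\, i,j\in\{0,1\},\ \sigma=\pm1\right\}. \]
For fixed $\sigma$, the four blocks listed here have distinct rows and distinct columns, and their symbol sets are $z^{x+y\pm2}K$ and $z^{x-y\pm2}aK$. So they are nonadjacent to each other and to every block of $Q(x,y)$. Hence $Q(x,y)\cup P(x,y)$ is a piece with ladder $Q(x,y)$. (It is the union of $K_4$ and a cube which appears in \cite{GH,SA}.)

The three such pieces with $y=0$ partition the $K$-blocks, but their ladders all lie in one column pair, which would force too many marked cells into the same columns. We will refine these three ladders and then move some of the resulting pieces to $y=1$.

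Regard each $Q(x,0)$ as a piece, with left block $B_{00}(x,0)$ and right block $B_{01}(x,0)$. Refining along the rest of \eqref{series} partitions the cells of each $Q(x,0)$ into $l$ pieces, each of which meets all four $K$-blocks of $Q(x,0)$ in transversals. By Claim \ref{lift}(a), the $3l$ final forks lie in distinct row pairs and their cells contain distinct symbols. We show that this can be done so that some set $\mathcal M$ of final pieces has the following properties.
\begin{enumerate}
\item[(M1)] The number $w$ of members of $\mathcal M$ inside $Q(x,0)$ does not depend on $x$.
\item[(M2)] The left cells of the pieces in $\mathcal M$ form a light set, and so do the right cells of the pieces not in $\mathcal M$.
\end{enumerate}

Suppose first that $3$ divides $l$. The set of left blocks and the set of right blocks are each thin to begin with, and by Claim \ref{preserve} they remain thin provided that each is separated at every step with $p=3$. At any such step all ladders have the same length, by Claim \ref{lift}(b). If this length is at least 2, Claim \ref{lift}(d) lets us separate both sets. If it is 1, we separate the left blocks. The column pair of $D'$ is then $g^\delta$ times the column pair of $D$. Left multiplication by $g^\delta$ permutes the pairs of $N'$-columns, because either $\delta=0$ or $g$ commutes with $a$ modulo $N'$. So the right blocks are separated too. Let $\mathcal M$ consist of the final pieces descended from a piece with index $t\in\{0,1\}$ at the last step with $p=3$. Then (M1) holds with $w=2l/3$, and (M2) follows from parts (b) and (c) of Claim \ref{preserve}.

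Suppose instead that $3$ does not divide $l$, so that $l\geq5$. Refine $Q(0,0)$ and index its final pieces by $\Z_l$. By Claim \ref{lift}(c), their left cells lie in distinct column pairs, and so do their right cells. For $x=1,2$, refine $Q(x,0)$ by copying this partition with the map $(r,c)\mapsto(z^xr,c)$, which commutes with $\iota$ and preserves each type of edge. Let $w:=\lceil l/3\rceil$. For $x\in\{0,1,2\}$, put into $\mathcal M$ the pieces of $Q(x,0)$ with indices $xw,xw+1,\ldots,xw+w-1$. Since $l\leq3w\leq2l$, either one or two of the three pieces with any given index belong to $\mathcal M$. These three pieces have their left cells in one column and their right cells in one column, so (M1) and (M2) hold.

The map $\tau:(r,c)\mapsto(r,cz)$ also commutes with $\iota$ and preserves each type of edge. Use $\tau$ and $\tau^2$ to copy the partition of $Q(x,0)$ to $Q(x,1)$ and $Q(x,2)$. We now \emph{keep} the following pieces:
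\begin{itemize}
\item in each $Q(x,0)$, the members of $\mathcal M$, with their left cells marked;
\item in each $Q(x,1)$, the images of the pieces not in $\mathcal M$, with their right cells marked.
\end{itemize}
Thus $Q(x,y)$ contains $w_y$ kept pieces, where $(w_0,w_1,w_2):=(w,l-w,0)$. Cut every other piece into its four transversals of $K$-blocks, and call these \emph{spare}. Each block of $Q(x,y)$ contains $l-w_y$ spare transversals.

Add to every kept piece in $Q(x,y)$ one spare transversal from each block of $P(x,y)$. A block of $Q(x',y')$ belongs to $P(x,y)$ for exactly two pairs $(x,y)$, one with $y=y'+1$ and one with $y=y'-1$. The number of transversals required from it is therefore
\[ w_{y'+1}+w_{y'-1}=l-w_{y'}, \]
so we may use every spare transversal exactly once. By $(*)$, the enlarged sets are still pieces. There are $3l=n/2$ of them, and they partition the cells of $L(G)$.

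It remains to check the marked cells. Since $\tau$ fixes every row, they lie in distinct row pairs. The marked left cells contain distinct symbols of $H$, and the marked right cells contain distinct symbols of $G\setminus H$. Finally, the left cells lie in the columns $K\cup aK$ and the right cells lie in the columns $Kz\cup aKz$. These are disjoint unions of column pairs, so (M2) shows that the set of all marked cells is light. Thus (ii) and (iii) hold, which proves Claim \ref{exceptional} and the lemma.
\end{proof}

\section{Concluding remarks}\label{remarks}

Conjecture \ref{conj} remains open for general latin squares, and our argument does not reach it. We rely on the symmetry $\iota$ and on a nested system of subsquares, and a general latin square has neither. Moreover, the odd case of the conjecture contains Ryser's conjecture that every latin square of odd order has a transversal.

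Within groups, Theorem \ref{chi} leaves no room to reduce the number of colors, but one can ask about the sizes of the color classes. A latin square of order $n\geq3$ has at most $n+1$ disjoint near transversals, and if it has that many, they cover all cells but one. The table of $\Z_3$ has only three. We do not know which groups attain $n+1$. The proof of Theorem \ref{mainthm} makes essential use of the fact that each of the last two color classes occupies only half of the rows, columns, and symbols, so a further idea seems to be needed.

\end{document}
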